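\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Koecher Principle and Rigidity for\\ Automorphic Instanton Partition Functions}
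\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the instanton partition function of an $\mathcal N=2$ supergravity on $\mathbb R^3\times S^1$ is a U-duality invariant class in $H^1(\cZ,\cO(-\nu))$, where $\cZ$ is the twistor space of the classical moduli space $G/K$. Its Fourier coefficients should count BPS black holes, and a related class in $H^1(\cZ,\cO(2))$ should deform the metric. We decide both questions for every quaternionic symmetric space with at least one vector multiplet and every arithmetic U-duality group, assuming nothing about the behaviour at the cusps. First we prove a Koecher principle: invariant classes automatically have moderate growth. This includes the cases $G_{2(2)}$ and $SO(4,n)$, which had been left open, and it forces the Fourier coefficients to grow polynomially. We then show that $H^1(\cZ,\cO(2))$ contains no non-zero invariant class, so that the classical metric has no smooth U-duality invariant deformation at any order. Both results rest on a maximum principle along quaternionic directions tangent to horospheres.
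\end{abstract}

\section{Introduction}

The scalars of a four-dimensional $\mathcal N=2$ supergravity on $\mathbb R^3\times S^1$ take values in a quaternion-K\"ahler manifold. Its metric is corrected by BPS black holes winding the circle and by Taub-NUT instantons, or, after T-duality, by D-branes and NS5-branes. When the classical moduli space is a coset $\cM=G/K$, one may hope to control these effects with an arithmetic U-duality group $\Gamma\subset G$ \cite{GNPW,PP,Bao}. Persson \cite{Persson} formulated this hope on the twistor space $\cZ\to\cM$, in two parts.
\begin{enumerate}
\item[(I)] The instanton partition function is a $\Gamma$-invariant class in $H^1(\cZ,\cO(-\nu))$, the space carrying the quaternionic discrete series \cite{GW}. Its abelian Fourier coefficients are the BPS degeneracies.
\item[(II)] A transform of this class is a $\Gamma$-invariant element of $H^1(\cZ,\cO(2))$, which describes the corrections to the metric.
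\end{enumerate}
The example singled out there is $G=G_{2(2)}$, corresponding to a Calabi-Yau threefold with $h_{1,1}=1$.

Invariant classes of \emph{moderate growth} are now known as quaternionic modular forms, and their Fourier expansion was determined by Pollack \cite{Pollack}. Their coefficients grow polynomially, whereas BPS degeneracies grow exponentially. This does not decide (I), which imposes no growth condition. The familiar counting function $1/\eta^{24}$ has large coefficients precisely because it blows up at the cusp. Miatello and Wallach \cite{MW} constructed such rapidly growing forms in real rank one and conjectured that none exist in higher rank. To our knowledge this conjecture is open; see \cite{MT} for partial results on $SL(3,\mathbb Z)$ and \cite{Wong} for its bearing on BPS counting. In the quaternionic setting, Narita proved that moderate growth is automatic for $Sp(1,n)$ \cite{Narita06}, and recently for the quaternionic forms of $F_4$, $E_6$, $E_7$ and $E_8$ \cite{Narita25}. His argument reduces the problem to holomorphic forms on the Levi factor. It does not apply to $G_{2(2)}$ or $SO(4,n)$, where elliptic modular forms appear, and the groups $SU(2,n)$ lie outside its setting.

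Part (II) concerns the deformation theory of quaternion-K\"ahler metrics. Compact manifolds are rigid, by theorems of LeBrun \cite{LeBrun} and Horan \cite{Horan}. But $\Gamma\backslash\cM$ is not compact, and a deformation may be arbitrarily large in the cusps. The space $\cM$ itself has infinitely many deformations \cite{APSV}, and the one-loop deformation can even be made invariant under an arithmetic Jacobi group \cite{CRT}.

In this paper we settle (I) and (II), both in the negative, whenever there is at least one vector multiplet. Section \ref{setup} states the results. In section \ref{max} we prove a maximum principle which bounds a solution deep in a cusp by its values on a fixed compact set. It uses no Fourier expansion and treats all quaternionic groups at once. The guiding idea is the pseudoconcavity of arithmetic quotients, discovered in the holomorphic setting by Andreotti and Grauert \cite{AG} and Borel \cite{Borel}. We apply the maximum principle to partition functions in section \ref{koecher} and to deformations in section \ref{rigid}.

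\section{Instanton Partition Functions on Twistor Space}
\label{setup}

We begin by fixing the geometric setting and translating twistor cohomology into differential equations on $\cM$.

\subsection{Quaternionic Symmetric Spaces}

Let $G$ be the identity component of the real points of an absolutely simple group over $\mathbb Q$, and let $\Gamma\subset G$ be any arithmetic subgroup. We assume that $\cM=G/K$ is quaternion-K\"ahler of dimension $4n$ with $n\geq2$. Up to isogeny the possibilities are
\[
\begin{array}{c|cccccccc}
G & G_{2(2)} & F_{4(4)} & E_{6(2)} & E_{7(-5)} & E_{8(-24)} & SO(4,n),\ n\ge3 & SU(2,n) & Sp(1,n)\\ \hline
n & 2&7&10&16&28&n&n&n
\end{array}
\]
All but the last arise from supergravities with $n_{\rm V}=n-1$ vector multiplets.

Write $\g=\mathfrak k\oplus\p$ and $\mathfrak k=\su(2)\oplus\m$. Then $\p_\C=E\otimes S^1$, where $S^j=\Sym^j\C^2$ and $E$ is a $2n$-dimensional symplectic representation of $\m$. A suitable basis $T_1,T_2,T_3$ of $\su(2)$ acts on $\p$ by complex structures $I_a=\ad T_a$ with $I_1I_2=I_3$. The metric is given by the Killing form. We denote the highest root by $\theta$ and the Weyl vector by $\rho$. For any long root $\beta$ there are $2n$ roots $\alpha$ with $\langle\alpha,\beta^\vee\rangle=1$, and they form $n$ pairs with sum $\beta$.

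The twistor space $\cZ$ is the $G$-orbit of the line $\C(T_1+iT_2)$. It is open in the projectivized minimal nilpotent orbit $\cZ^c\subset\mathbb P(\g_\C)$, and $\cO(2)$ is the hyperplane bundle. One has $H^0(\cZ,\cO(2))\cong\g_\C$ \cite{Salamon}. The centre of $U(\g)$ acts on each power of $\cO(2)$ by scalars. On $\cO(2)$ itself it acts as on the adjoint representation, with infinitesimal character $\theta+\rho$.

\subsection{The Penrose Transform}

For a representation $W$ of $K$, let $C^\infty(W)$ be the space of smooth sections of $G\times_KW$. We use two standard $G$-equivariant identifications \cite{Salamon,Baston}. In both, $D$ is the covariant derivative followed by the natural projection. For even $\nu\geq4$,\footnote{For odd $\nu\geq 3$ the bundle is equivariant under a double cover of $G$. The estimate (\ref{main}) holds in that case too, with the same proof.}
\begin{equation}
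H^1(\cZ,\cO(-\nu))=\ker\big(D:C^\infty(S^{\nu-2})\to C^\infty(E\otimes S^{\nu-3})\big).
\label{penrose}
\end{equation}
We identify a class with the corresponding section $\sF$. The groups $H^q(\cZ,\cO(2))$ are the cohomology of the complex
\begin{equation}
C^\infty(W_0)\xrightarrow{\,D\,}C^\infty(W_1)\xrightarrow{\,D\,}C^\infty(W_2)\xrightarrow{\,D\,}\cdots,\qquad W_q=\Lambda^qE\otimes S^{q+2}.
\label{complex}
\end{equation}

\subsection{Statement of Results}

Let $o=eK$, and measure the depth of $x\in\cM$ in the cusps by $b(x)=d(x,\Gamma o)$. The sets $\{b\leq T\}$ are compact modulo $\Gamma$. A $\Gamma$-invariant section has moderate growth if it is bounded by a multiple of $e^{ab}$ for some $a$.

\begin{theorem}[Koecher principle]
\label{thmK}
There are constants $T=T(\Gamma)$ and $a=a(\Gamma,\nu)$ such that every $\Gamma$-invariant class $\sF\in H^1(\cZ,\cO(-\nu))$ satisfies
\begin{equation}
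|\sF(x)|\leq e^{a\,b(x)}\max_{b\leq T}|\sF|\qquad\text{for all }x\in\cM.
\label{main}
\end{equation}
In particular $\sF$ is an automorphic form in the usual sense, and $H^1(\cZ,\cO(-\nu))^\Gamma$ is finite-dimensional.
\end{theorem}

In section \ref{fourier} we deduce that the abelian Fourier coefficients are polynomially bounded. Our second theorem concerns the deformations themselves.

\begin{theorem}[Rigidity]
\label{thmR}
Suppose that $G$ is not isogenous to $Sp(1,n)$. Then
\[
H^1(\cZ,\cO(2))^\Gamma=0\qquad\text{and}\qquad H^1(\Gamma\backslash\cZ,\cO(2))=0 .
\]
\end{theorem}

If $\Gamma$ has torsion, the second group is understood in the orbifold sense. Neither theorem involves a condition at infinity.

\section{A Maximum Principle in the Cusps}
\label{max}

This section contains the analytic core of the paper. We isolate a second order inequality and show that it alone implies moderate growth.

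\subsection{The Quaternionic Hessian}

Let $\Pi\subset\p$ be a quaternionic subspace with orthonormal basis $Y_i$. The tensor $q_\Pi=\sum_iY_i^2$ is $SU(2)$-invariant, so it belongs to
\[
\mathcal Q=\Lambda^2E\otimes\Lambda^2S^1\subset\Sym^2\p_\C .
\]
We say that a section $F$ of a homogeneous Hermitian bundle has property (Q) if there is a constant $\kappa$ such that
\begin{equation}
|\tr_\Pi\nabla^2F|\leq\kappa|F|\tag{Q}
\end{equation}
at every point and for every quaternionic subspace $\Pi$ of the tangent space. When $F$ is viewed as a function on $G$, the left hand side is $|q_\Pi F|$, with $q_\Pi$ acting by right derivatives. For $f=|F|^2$, property (Q) gives
\begin{equation}
\tr_\Pi\Hess f\geq-2\kappa f.
\label{sub}
\end{equation}
Thus $f$ is plurisubharmonic in the quaternionic sense \cite{Alesker}, up to a term of order zero.

\subsection{Concavity of Horospheres}

We normalize Busemann functions $\beta$ to increase towards their point at infinity. They are smooth, with $|\nabla\beta|=1$ and
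\[
\Hess\beta=-J(\nabla\beta),
\]
where $J(\eta)$ is the non-negative square root of $(\ad\eta)^2|_\p$ \cite{Eberlein}. For $\eta\neq0$, let $\Pi(\eta)$ be the orthogonal complement of the quaternionic line $\mathbb H\eta$. It is non-zero because $n\geq2$.

\begin{lemma}
\label{concave}
There is $c_0>0$ such that $\tr_{\Pi(\eta)}J(\eta)\geq c_0$ for all unit vectors $\eta\in\p$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that the trace never vanishes. If it did, $\eta$ would commute with $\Pi=\Pi(\eta)$. For $Y\in\Pi$ we would then have
\[
[I_a\eta,Y]=[T_a,[\eta,Y]]-[\eta,I_aY]=0 .
\]
So $\Pi$ would commute with $\mathbb H\eta$, and hence with $T=[\eta,I_1\eta]+[I_2\eta,I_3\eta]$.

The bivector $\eta\wedge I_1\eta+I_2\eta\wedge I_3\eta$ is the K\"ahler form of $I_1$ on $\mathbb H\eta$, so it lies in a triplet of $SU(2)$. Since $SU(2)$ acts trivially on $\m$, this gives $T\in\su(2)$. Invariance of the Killing form $B$ gives $B(T,T_1)=|\eta|^2+|I_2\eta|^2=2$, so $T\neq0$. But a non-zero element of $\su(2)$ acts invertibly on $\p$, and cannot annihilate $\Pi$.
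\end{proof}

\subsection{A Local Estimate}

We can now bound $F$ at a point by its values on a piece of a lower horosphere.

\begin{lemma}
\label{local}
For every $\delta>0$ there is $R>0$ with the following property. Let $F$ satisfy {\rm(Q)}, put $\tau=1+4\kappa/c_0$, and let $\beta$ be a Busemann function. Then for all $x\in\cM$,
\[
|F(x)|^2\leq e^{\tau\delta}\max\big\{|F(y)|^2:\ d(x,y)\leq R,\ \beta(y)=\beta(x)-\delta\big\}.
\]
\end{lemma}

\begin{proof}
Normalize $\beta(x)=0$, let $r=d(x,\cdot)$, and define
\[
\psi=\beta+\epsilon r^2,\qquad U=\{\psi\leq0,\ \beta\geq-\delta\}.
\]
The set $U$ contains $x$, is compact, and lies in the ball of radius $R=\sqrt{\delta/\epsilon}$. On this ball the gradient of $\epsilon r^2$ is at most $2\sqrt{\epsilon\delta}$. By Hessian comparison, its Hessian is $O(\epsilon(1+R))=O(\epsilon+\sqrt{\epsilon\delta})$. By Lemma \ref{concave} and uniform continuity we can therefore fix $\epsilon$, depending only on $\delta$ and $\cM$, such that
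\begin{equation}
\nabla\psi\neq0,\qquad\tr_{\Pi(\nabla\psi)}\Hess\psi\leq-c_0/2
\label{psi}
\end{equation}
throughout the ball.

Let $y$ be a maximum point of $fe^{-\tau\psi}$ on $U$, where $f=|F|^2$. If $f(y)=0$ there is nothing to prove. Suppose that $f(y)>0$ and $\beta(y)>-\delta$. Then $y$ is a local maximum of $f$ on the hypersurface $\{\psi=\psi(y)\}$. Hence there is a multiplier $\mu$ with
\[
\nabla f=\mu\nabla\psi,\qquad\Hess f\leq\mu\Hess\psi\quad\text{on }\ker d\psi
\]
at $y$. A small displacement along $-\nabla\psi$ stays in $U$, which gives $\mu\geq\tau f(y)$. Now take the trace over $\Pi(\nabla\psi)\subset\ker d\psi$. By (\ref{sub}) and (\ref{psi}),
\[
-2\kappa f(y)\leq-\mu c_0/2\leq-\tau c_0f(y)/2 ,
\]
contradicting the choice of $\tau$. So $\beta(y)=-\delta$. Since $\psi(x)=0$ and $\psi(y)\geq-\delta$, we obtain $f(x)\leq e^{\tau\delta}f(y)$.
\end{proof}

\subsection{From Horospheres to Cusps}

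Far out in the cusps, $b$ is bounded above on large balls by a Busemann function, with an error independent of the radius. This is a variant of the known distance estimates on Siegel sets \cite{Leuzinger}. We use reduction theory as presented in \cite{BJ}.

\begin{lemma}
\label{cusp}
There is $\delta_0=\delta_0(\Gamma)$ with the following property. For every $R$ there is $T$ such that, whenever $b(x)\geq T$, some Busemann function $\beta$ satisfies
\[
b(y)-b(x)\leq\beta(y)-\beta(x)+\delta_0\qquad\text{for }d(x,y)\leq R.
\]
\end{lemma}

\begin{proof}
If $\Gamma$ is cocompact, $b$ is bounded and the statement is empty. Otherwise let $P=NAL$ run over representatives of the finitely many $\Gamma$-classes of minimal rational parabolic subgroups, in Langlands decomposition relative to $o$. Below, $C$ denotes constants depending only on $\Gamma$.

Define $H(y)\in\mathfrak a$ by $y\in NL\,e^{H(y)}o$. The map $H$ is $1$-Lipschitz. For a unit vector $\eta$ in the closed positive chamber $\mathfrak a^+$, the function $\beta_\eta=\langle\eta,H\rangle$ is a Busemann function. Since $\Gamma\cap NL$ is cocompact in $NL$,
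\begin{equation}
b(y)\leq|H(y)|+C\qquad\text{for all }y .
\label{upper}
\end{equation}

Next we show that
\begin{equation}
\beta_\eta\leq C\quad\text{on }\Gamma o.
\label{orbit}
\end{equation}
Let $P'\supset P$ be a maximal rational parabolic subgroup, and let $v$ be the wedge product of a rational basis of its nilradical. In a $K$-invariant norm,
\[
\|\Ad(g)^{-1}v\|=e^{-2\rho_{P'}(H(go))}\|v\| .
\]
The orbit $\Ad(\Gamma)v$ consists of non-zero vectors of a lattice, so $\rho_{P'}(H(go))\leq C$ for $g\in\Gamma$. The vectors $\rho_{P'}$ generate the cone $\mathfrak a^+$, and (\ref{orbit}) follows.

By reduction theory we may translate $x$ by $\Gamma$ and choose $P$ so that $|H(x)-H_0|\leq C$ for some $H_0\in\mathfrak a^+$. If $T$ is large, (\ref{upper}) ensures that $|H_0|\geq R^2$. Put $\eta=H_0/|H_0|$. Since $\beta_\eta$ is $1$-Lipschitz, (\ref{orbit}) gives
\[
b(x)\geq\beta_\eta(x)-C\geq|H_0|-2C .
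\]
For $d(x,y)\leq R$ the vector $u=H(y)-H(x)$ has length at most $R$, so (\ref{upper}) gives
\[
b(y)\leq|H_0+u|+2C\leq|H_0|+\langle\eta,u\rangle+\frac{R^2}{2|H_0|}+2C .
\]
As $\langle\eta,u\rangle=\beta_\eta(y)-\beta_\eta(x)$, the lemma holds with $\delta_0=4C+1$.
\end{proof}

\begin{proposition}
\label{growth}
There is $T=T(\Gamma)$ such that every $\Gamma$-invariant section with property {\rm(Q)} satisfies
\[
|F(x)|\leq e^{a\,b(x)}\max_{b\leq T}|F|,
\]
where $a$ depends only on $\Gamma$ and $\kappa$.
\end{proposition}

\begin{proof}
Take $\delta=\delta_0+1$, then $R$ from Lemma \ref{local}, and then $T\geq1$ from Lemma \ref{cusp}. If $b(x)\geq T$, the two lemmas provide a point $y$ with $b(y)\leq b(x)-1$ and $|F(x)|\leq e^{\tau\delta/2}|F(y)|$. After at most $b(x)$ such steps we reach $\{b\leq T\}$. So we may take $a=\tau\delta/2$.
\end{proof}

\section{The Koecher Principle and BPS Degeneracies}
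\label{koecher}

We now apply the maximum principle to the partition functions of proposal (I).

\subsection{Proof of Theorem \ref{thmK}}

Use unprimed indices for $E$ and primed indices for $S^1$. The equation $D\sF=0$ says that $\nabla_{BB'}\sF_{C'\cdots}$ is symmetric in all its primed indices. Let $\Theta_{AA'BB'C'\cdots}$ be the symmetrized second covariant derivative of $\sF$. It is invariant under the exchange of $AA'$ and $BB'$. It differs from $\nabla_{AA'}\nabla_{BB'}\sF_{C'\cdots}$ by a curvature term, so it is symmetric in $B'C'\cdots$ up to an error $O(|\sF|)$.

A tensor having both symmetries exactly is symmetric in $B'C'\cdots$ and in $A'C'\cdots$. Since there is at least one index $C'$, it is symmetric in all primed indices, and its contraction with $\epsilon^{A'B'}$ vanishes. By linear algebra it follows that
\[
\epsilon^{A'B'}\Theta_{AA'BB'C'\cdots}=O(|\sF|),
\]
with a constant depending only on $G$ and $\nu$. As $q_\Pi\in\Lambda^2E\otimes\Lambda^2S^1$, the section $\sF$ has property (Q), and Proposition \ref{growth} gives (\ref{main}).

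The components of $\sF$ are $K$-finite and have a fixed infinitesimal character. They are therefore automorphic forms, and finite-dimensionality follows from Harish-Chandra's theorem \cite{HC}. \hfill$\square$

\medskip
For $G_{2(2)}$, the constant term of $\sF$ along the Heisenberg parabolic contains an elliptic modular form \cite{Pollack}. Theorem \ref{thmK} shows that this form is holomorphic at the cusps, which is the point left open in \cite{Narita25}.

\subsection{Abelian Fourier Coefficients}
\label{fourier}

Let $G$ be exceptional or of type $SO(4,n)$, and suppose that the Heisenberg parabolic is rational, as it is for a U-duality group. Denote its unipotent radical by $N$. As in \cite{Persson}, let $e^{-\phi}$ be the radius of the circle, $t$ the vector multiplet moduli, and $Z(\gamma;t)$ the central charge, which is linear in $\gamma$. Each charge $\gamma\neq0$ defines a character of $N$ and hence a Fourier mode $\sF_\gamma$.

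Pollack's theorem \cite{Pollack} states that the solutions of $D\sF=0$ which have moderate growth and transform by this character form a space of dimension at most one. When it is non-zero, it is spanned by an explicit solution whose component of $SU(2)$-weight zero is a $K_0$-Bessel function. By Theorem \ref{thmK} this applies to every invariant class. At vanishing axions the weight zero component of $\sF_\gamma$ is thus
\begin{equation}
C(\gamma)\,e^{-\nu\phi}K_0\big(2\pi e^{-\phi}|Z(\gamma;t)|\big),
\label{bessel}
\end{equation}
where we set $C(\gamma)=0$ if there is no such solution.

\begin{corollary}
\label{poly}
For every $\sF\in H^1(\cZ,\cO(-\nu))^\Gamma$ one has $C(\gamma)=O(|\gamma|^{k})$, with $k$ depending only on $\Gamma$ and $\nu$.
\end{corollary}

\begin{proof}
Fix $t$ and evaluate (\ref{bessel}) at $e^{-\phi}=1/|\gamma|$. The argument of $K_0$ is then bounded above, so $K_0$ is bounded below. On the other hand, $|\sF_\gamma|$ is at most the maximum of $|\sF|$ over the $N$-orbit of this point. Since $N/(N\cap\Gamma)$ is compact, $b=O(1+|\phi|)$ on that orbit. So (\ref{main}) bounds the maximum by a power of $|\gamma|$.
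\end{proof}

Hence the $C(\gamma)$ cannot be degeneracies of size $\exp(\pi\sqrt{\mathcal I_4(\gamma)})$, with $\mathcal I_4$ the quartic invariant. It was known that growth as fast as this makes the instanton sum diverge \cite{PV}. The corollary excludes every super-polynomial growth along any sequence of charges. This includes Cardy growth $e^{c\sqrt{|q|}}$ at fixed magnetic charge, which causes no divergence.

\section{Rigidity of the Moduli Space}
\label{rigid}

We turn to Theorem \ref{thmR}, and exclude $Sp(1,n)$ from now on. An invariant class in $H^1(\cZ,\cO(2))$ has no preferred representative, so we first encode it in gauge invariant functions on $\Gamma\backslash G$. We then show in turn that these functions have moderate growth, are square integrable, and vanish. Standard facts on $(\g,K)$-cohomology can be found in \cite{BW}.

\subsection{The Module of Gauge Invariant Fields}

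The operators in (\ref{complex}) are invariant. They therefore define a complex of projective $(\g,K)$-modules
\[
P_q=U(\g)\otimes_{U(\mathfrak k)}W_q^*,
\]
such that $\Hom_{\g,K}(P_\bullet,C^\infty(G))$ is the complex (\ref{complex}). Put $V=H_1(P_\bullet)$. This module is finitely generated, because $U(\g)$ is Noetherian.

Filter $P_q$ by assigning degree $j+q$ to operators of order $j$. This induces an exhaustive filtration of $V$ by finite-dimensional $K$-modules $V_d$.

\begin{lemma}
\label{module}
One has $H_0(P_\bullet)\cong\g_\C$ and $\mathcal Q\,V_d\subset V_{d+1}$.
\end{lemma}

\begin{proof}
The graded dual of $\gr P_\bullet$ is the constant coefficient version of (\ref{complex}), acting on polynomials. On $\mathbb P^1$, the exact sequence $0\to E(-1)\to E\otimes S^1\otimes\cO\to E(1)\to0$ gives a Koszul resolution of $\Sym^dE\otimes\cO(2-d)$, with terms
\[
\Sym^{d-q}(E\otimes S^1)\otimes\Lambda^qE\otimes\cO(q+2).
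\]
These have no higher cohomology, and their global sections form the degree $d$ part of the polynomial complex. Its cohomology is therefore
\[
H^q\big(\mathbb P^1,\Sym^dE\otimes\cO(2-d)\big).
\]

For $q=0$ this vanishes when $d>2$, so $H_0(P_\bullet)$ is finite-dimensional. Its dual is then $\Hom_{\g,K}(H_0(P_\bullet),C^\infty(G))=H^0(\cZ,\cO(2))\cong\g_\C$.

The derivative $\partial_{e\otimes s}$ acts on these cohomology groups by contraction with $e$ and multiplication by $s\in H^0(\cO(1))$. Hence the quadrics
\[
\partial_{e\otimes s}\partial_{e'\otimes s'}-\partial_{e\otimes s'}\partial_{e'\otimes s},
\]
which span $\mathcal Q$, act by zero. So $\mathcal Q$ annihilates $H_1(\gr P_\bullet)$, and with it the subquotient $\gr V$.
\end{proof}

For any $(\g,K)$-module $Y$, the universal coefficient spectral sequence now gives an exact sequence
\begin{equation}
H^1(\g,K;\g\otimes Y)\to H^1\big(\Hom_{\g,K}(P_\bullet,Y)\big)\to\Hom_{\g,K}(V,Y)\to H^2(\g,K;\g\otimes Y).
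\label{exact}
\end{equation}
For $Y=C^\infty(G)$ the outer terms are de Rham cohomology groups of the contractible space $\cM$. They vanish, so
\begin{equation}
H^1(\cZ,\cO(2))\cong\Hom_{\g,K}(V,C^\infty(G)),
\label{iso}
\end{equation}
compatibly with left translations. A $\Gamma$-invariant class is thus the same thing as a homomorphism $\Phi:V\to C^\infty(\Gamma\backslash G)$. Its image consists of functions with infinitesimal character $\theta+\rho$. We fix such a $\Phi$ and must show that it is zero.

\subsection{Moderate Growth}

The element $-1\in SU(2)$ acts on $V_d/V_{d-1}$ by $(-1)^d$, since this is a subquotient of $\Sym^{d-1}\p_\C\otimes W_1^*$. Let $V_d^+$ be its $(-1)^d$-eigenspace in $V_d$. These spaces together span $V$. The $(-1)^d$-eigenspace in $V_{d+1}$ is again $V_d^+$, and $\mathcal Q$ commutes with $-1$. Lemma \ref{module} therefore improves to
\[
\mathcal Q\,V_d^+\subset V_d^+ .
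\]

Define a section $F$ with values in $(V_d^+)^*$ by $\langle F(g),v\rangle=\Phi(v)(g)$. Then $\langle q_\Pi F,v\rangle=\langle F,q_\Pi v\rangle$, and the endomorphisms $q_\Pi$ of $V_d^+$ are uniformly bounded. So $F$ has property (Q). By Proposition \ref{growth}, every $\Phi(v)$ is an automorphic form.

\subsection{Constant Terms}

Let $P$ be a maximal rational parabolic subgroup with unipotent radical $N$. Let $h\in\p$ generate its split component, with $\ad h$ positive on $\n$. Choose positive roots for which $h$ is dominant. The roots not orthogonal to $\theta$ contribute $(n+1)\theta$ to $2\rho$, so
\begin{equation}
\rho(h)\geq\tfrac12(n+1)\,\theta(h)>\theta(h).
\label{rho}
\end{equation}

By (\ref{iso}), the constant term of $\Phi$ along $N$ is a class $c_P\in H^1(\cZ,\cO(2))^{\n}$. It is invariant under $\Gamma\cap P$. It is also a finite sum of generalized eigenvectors $c_\lambda$ of $h$, because $V$ is finitely generated. Each $c_\lambda$ is again invariant under $\Gamma\cap P$, and contributes a polynomial in $s$ times $e^{-\lambda s}$ at the point $e^{sh}g$. Langlands' criterion \cite{Langlands}, \cite[I.4.11]{MoeW} says that $\Phi(V)$ is square integrable provided that
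\begin{equation}
\operatorname{Re}\lambda>-\rho(h)
\label{L2}
\end{equation}
for every $P$ and every $\lambda$ with $c_\lambda\neq0$.

\begin{lemma}
\label{sheaf}
There is a $P$-equivariant map $H^1(\cZ,\cO(2))^\n\to H^2(\n,\g_\C)$ whose kernel contains no eigenvector of $h$ with $\operatorname{Re}\lambda<-\theta(h)$.
\end{lemma}

\begin{proof}
Consider the Chevalley-Eilenberg complex of sheaves $\Lambda^\bullet\n_\C^*\otimes\cO(2)$ on $\cZ^c$. Let $\cH^q$ be its cohomology sheaves and $\mathbb H^1$ its first hypercohomology group over $\cZ$. The two hypercohomology spectral sequences give exact sequences
\begin{gather*}
0\to H^1(\n,\g_\C)\to\mathbb H^1\to H^1(\cZ,\cO(2))^\n\to H^2(\n,\g_\C),\\
0\to H^1(\cZ,\cH^0)\to\mathbb H^1\to H^0(\cZ,\cH^1).
\end{gather*}
The first one defines the map. Let $\operatorname{Re}\lambda<-\theta(h)$. We will show that, at each point of $\cZ$, the operator $h-\lambda$ is bijective on the stalk of $\cH^0$ and injective on that of $\cH^1$. It is then injective on $\mathbb H^1$. It is also injective on the quotient by the finite-dimensional invariant subspace $H^1(\n,\g_\C)$, which proves the lemma.

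Take $z=[X]\in\cZ$. Let $X_0$ be the lowest component of $X$ in the grading by $\ad h$, and let $j$ be its degree. We claim that $j\leq0$. The group $P$ preserves $j$ and acts transitively on $\cM$, so we may assume that $z$ lies over $o$. Then $X\in\mathfrak k_\C$ is fixed by the Cartan involution, which reverses the grading. This proves the claim.

By the Bruhat decomposition, $z$ lies in the $N_\C$-orbit of the $h$-fixed point $z_0=[X_0]$. The algebra $\n_\C$ acts trivially on $\cH^q$, and $N_\C$ conjugates $h$ into $h+\n_\C$. So we may compute at $z_0$.

Choose a Cartan subalgebra containing $h$ and fixing $z_0$. The tangent space at $z_0$ is then identified with the nilradical opposite to the stabilizer. Split it as $\n'\oplus\mathfrak s$, where the subalgebra $\n'\subset\n_\C$ collects the positive degrees and $\mathfrak s$ the others. The map $(Y,Y')\mapsto e^Ye^{Y'}z_0$ gives local coordinates in which $\n'$ acts freely along the first factor.

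Now use the Hochschild-Serre spectral sequence of the subalgebra $\n'$. By the holomorphic Poincar\'e lemma, the higher $\n'$-cohomology of germs of sections of an equivariant bundle vanishes. The invariant sections are determined by their restriction to $e^{\mathfrak s}z_0$. Hence the stalks of $\cH^\bullet$ are computed by a complex with terms
\[
\C\{\mathfrak s\}\otimes\Lambda^q(\n_\C/\n')^*\otimes(\C X_0)^*,
\]
where $\C\{\mathfrak s\}$ denotes convergent power series.

The element $h$ acts diagonally on monomials. Its eigenvalues on the three factors are real, and are at least $0$, $-q\,\theta(h)$ and $-j\geq0$ respectively. So $h-\lambda$ is invertible on the terms $q=0$ and $q=1$. This makes it bijective on $\cH^0$ and injective on $\cH^1$.
\end{proof}

\begin{lemma}
\label{square}
The functions $\Phi(v)$ are square integrable.
\end{lemma}

\begin{proof}
Suppose that $c_\lambda\neq0$ violates (\ref{L2}). By (\ref{rho}) and Lemma \ref{sheaf}, its image in $H^2(\n,\g_\C)$ is a non-zero $(\Gamma\cap P)$-invariant vector of $h$-weight $\lambda$.

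By Kostant's theorem \cite{Kostant}, $H^2(\n,\g_\C)$ is a sum of irreducible representations of the Levi factor. Their highest weights have the form $w(\theta+\rho)-\rho$, where $w=s_\alpha s_{\alpha'}$ is a product of two distinct simple reflections. Thus
\[
\lambda+\rho(h)=(w\theta)(h)+(\rho-\sigma)(h),\qquad\sigma=\alpha+s_\alpha\alpha' .
\]
The root $w\theta$ is positive. Indeed, $w$ only changes the sign of the positive roots $\alpha'$ and $s_{\alpha'}\alpha$, while $\theta$ either involves at least three simple roots or, for $G_2$, has height five. So $(w\theta)(h)\geq0$, and we must have $(\rho-\sigma)(h)\leq0$.

Since $\sigma$ is a sum of two roots, $\sigma(h)\leq2\theta(h)$. By (\ref{rho}), this rules out $n\geq4$. For $n=2,3$ there are four root systems. We list the coefficients of $\rho$ in the simple roots, together with upper bounds for those of $\sigma$:
\[
\begin{array}{c|cccc}
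 & G_2 & B_3 & A_4 & A_3\\ \hline
\rho & (5,3) & (\tfrac52,4,\tfrac92) & (2,3,3,2) & (\tfrac32,2,\tfrac32)\\[2pt]
\sigma\leq & (4,2) & (2,2,3) & (2,2,2,2) & (2,2,2)
\end{array}
\]
This rules out $G_2$ and $B_3$. For $SU(2,3)$ and $SU(2,2)$, the real element $h$ takes equal values on the two end nodes, and the two end coefficients of $\sigma$ add up to at most $2$. This rules out $A_4$. It also rules out $A_3$ unless $h$ vanishes on both end nodes.

In the remaining case $P$ is the Siegel parabolic of $SU(2,2)$. The semisimple part of its Levi factor is $SL(2,\C)$, in which $\Gamma\cap P$ induces a lattice. Kostant's theorem gives $H^2(\n,\g_\C)=\Sym^4\C^2\oplus\overline{\Sym^4\C^2}$. By the Borel density theorem this has no invariant vector, and we have a contradiction in all cases.
\end{proof}

\subsection{Unitarity}

It remains to see that $V$ cannot map to the discrete spectrum. The first step below is a representation theoretic form of the Bochner argument used for compact manifolds \cite{Horan,SW}.

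\begin{lemma}
\label{unitary}
If $\pi$ is an irreducible unitary $(\g,K)$-module with infinitesimal character $\theta+\rho$, then $\Hom_{\g,K}(V,\pi)=0$.
\end{lemma}

\begin{proof}
By (\ref{exact}) it suffices to show that $(\pi\otimes W_1)^K=0$ and $H^2(\g,K;\g\otimes\pi)=0$. We use a compact Cartan subalgebra, and write $\beta_0$ for the root of $\su(2)$. In a positive system with $\theta=\beta_0$ one has
\[
\theta+\rho=\tfrac12(n+3)\beta_0+\rho_\m .
\]

Parthasarathy's inequality \cite[II.6]{BW} states that every $\mathfrak k$-type in $\pi\otimes\mathrm{Spin}(\p)$, of highest weight $\mu$, satisfies $|\mu+\rho_{\mathfrak k}|\geq|\theta+\rho|$. The spin module is $\bigoplus_j\Lambda^j_0E\otimes S^{n-j}$ \cite{SW}, and so contains $E\otimes S^{n-1}$. If $\pi$ contained a constituent of $W_1=E\otimes S^3$, then $\pi\otimes\mathrm{Spin}(\p)$ would contain $S^{|n-4|}$ with trivial action of $\m$. For this type
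\[
\mu+\rho_{\mathfrak k}=\tfrac12(|n-4|+1)\beta_0+\rho_\m .
\]
As $|n-4|+1<n+3$ for $n\geq2$, the inequality would fail. Hence $(\pi\otimes W_1)^K=0$.

For the second claim we use the theorem of Vogan and Zuckerman \cite[Theorems 5.5 and 5.6]{VZ}. If $H^\bullet(\g,K;\g\otimes\pi)\neq0$, then $\pi$ is attached to a parabolic subalgebra $\mathfrak l\oplus\mathfrak u$, stable under the Cartan involution, for which $\g_\C^{\mathfrak u}$ is one-dimensional. Moreover the cohomology vanishes in degrees below $\dim(\mathfrak u\cap\p_\C)$.

The line $\g_\C^{\mathfrak u}$ is the root space of a long root $\beta$ orthogonal to the roots of $\mathfrak l$. So $\mathfrak u$ contains every root $\alpha$ with $\langle\alpha,\beta^\vee\rangle>0$. We count the non-compact ones.
\begin{itemize}
\item If $\beta$ is non-compact, each pair with sum $\beta$ contains one non-compact root. Together with $\beta$ this gives $n+1\geq3$.
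\item If $\beta=\pm\beta_0$, there are $2n\geq4$.
\item If $\beta$ is a root of $\m$, their number is twice the number of doublets of $\mathfrak{sl}_2(\beta)$ in $E$. There are $5,6,8,12$ doublets for $F_4,E_6,E_7,E_8$. There are $n$ or $4$ for $SO(4,n)$, and $2$ for $SU(2,n)$. For $G_2$ the algebra $\m$ has no long root.
\end{itemize}
In every case $\dim(\mathfrak u\cap\p_\C)\geq3$, so $H^2(\g,K;\g\otimes\pi)=0$.
\end{proof}

For $Sp(1,n)$ there is only one doublet, which is the reason for excluding this group.

\subsection{Proof of Theorem \ref{thmR}}

By Lemma \ref{square}, $\Phi(V)$ is a finitely generated module of square integrable automorphic forms. It is therefore a finite direct sum of irreducible unitary modules, each with infinitesimal character $\theta+\rho$. Lemma \ref{unitary} shows that $\Phi=0$. This proves that $H^1(\cZ,\cO(2))^\Gamma=0$.

The Cartan-Leray spectral sequence gives an exact sequence
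\[
H^1(\Gamma,\g_\C)\to H^1(\Gamma\backslash\cZ,\cO(2))\to H^1(\cZ,\cO(2))^\Gamma .
\]
Since $G$ has real rank at least two, $H^1(\Gamma,\g_\C)=0$ \cite[Chapter IX]{Margulis}. The middle group therefore vanishes as well. \hfill$\square$

\medskip
Infinitesimal quaternion-K\"ahler deformations with fixed scalar curvature are classified, modulo diffeomorphisms, by real classes in $H^1(\Gamma\backslash\cZ,\cO(2))$ \cite{LeBrun,APSV}. Consider a formal power series of smooth $\Gamma$-invariant quaternion-K\"ahler metrics on $\cM$ with fixed scalar curvature, starting at the symmetric metric. Its first non-zero correction is an infinitesimal deformation, so by Theorem \ref{thmR} it can be removed by a $\Gamma$-invariant change of coordinates. By induction the series is trivial to all orders.

\section{Concluding Discussion}

We have shown that, in the presence of at least one vector multiplet, supersymmetry and U-duality leave no freedom at the cusps. Invariant classes in $H^1(\cZ,\cO(-\nu))$ are ordinary quaternionic modular forms. For the exceptional and orthogonal groups, which include the magic supergravities, their coefficients are then too small to count black holes. Independently of how the coefficients are interpreted, no such class can be turned into a non-zero invariant deformation of the metric. In particular, the construction proposed in \cite{Persson} for $G_{2(2)}/SO(4)$ cannot produce one.

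The results leave three situations open. The first is the universal hypermultiplet, $G=SU(2,1)$, associated with rigid Calabi-Yau threefolds. There $n=1$, no quaternionic direction is tangent to a horosphere, and our argument does not apply. This is also the rank one setting in which rapidly growing forms exist \cite{MW}. The second is that of partition functions with singularities in the interior of $\cM$, analogous to the poles of the dyon counting function $1/\Phi_{10}$. Corollary \ref{poly} shows that such singularities are unavoidable if an invariant solution of (\ref{penrose}) is to count BPS states. The third is that of an exact metric which is not a smooth perturbation of the symmetric one.

Finally, Lemma \ref{cusp} makes no use of the quaternionic structure. It reduces the Miatello-Wallach conjecture to a local estimate of the kind proved in Lemma \ref{local}. We do not know whether that estimate holds for general eigenfunctions in higher rank, where the only second order equation available is in general the Laplace equation.

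\end{document}
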